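\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\kb{\mathbf{k}}
\def\nb{\mathbf{n}}
\def\Jb{\mathbf{J}}
\def\BH{\mathbf{H}}
\def\BZ{\mathbf{Z}}
\def\DD{\mathbb{D}}
\def\KK{\mathbb{K}}
\def\Nu{\mathrm{Nu}}
\def\Ra{\mathrm{Ra}}
\def\Da{\mathrm{Da}}
\def\Pra{\mathrm{Pr}}
\def\ve{\varepsilon}

\begin{document}

\title{A Sharp Heat Transport Law for the Navier--Stokes--Darcy--Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the rate of heat transport in a fluid coupled to a porous medium that rests on an unevenly heated horizontal floor. When the lid is insulated, we prove in two and three dimensions that the Nusselt number of every global weak solution lies between two constant multiples of $R^{1/3}$, where $R$ is the Darcy--Rayleigh number. The constants are independent of the Prandtl and Darcy numbers. The permeability need only be measurable, and the viscosity and diffusivity may depend on the temperature. Next, for a fluid layer over a homogeneous bed, heated from below and cooled from above, we show that any nonconstant floor temperature forces a thermal dissipation of order at least $(R/\log R)^{1/3}$. At infinite Prandtl number the exponent $1/3$ is exact. Finally, we prove the two-sided law without Darcy's law or interface conditions, for all Leray--Hopf solutions of the Navier--Stokes--Boussinesq equations over and through a bed of grains, at every Prandtl number, provided that the Reynolds and P\'eclet numbers of the pores are at most $1/\log R$.
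\end{abstract}

\section{Introduction}

Convection through a porous medium and an adjacent body of fluid governs the heat budget of lake sediments, karst aquifers and hydrothermal systems. A standard model for it is the Navier--Stokes--Darcy--Boussinesq system. The onset of convection in this system was analyzed in \cite{MMW19,HWW20}, and Wang and Wu \cite{WW21} established the existence of global weak solutions together with a weak-strong uniqueness principle. Far from onset, the main physical question is how much heat these solutions carry. So far it has been studied by simulations and scaling arguments (see, e.g., \cite{LH21}). In this paper we answer it, with matching upper and lower bounds, when the flow is driven by a nonuniform temperature on a horizontal floor.

Let $d=2,3$, $\omega=(\mathbb{R}/L\mathbb{Z})^{d-1}$ and $\Omega=\omega\times(0,1)$. We write $x=(x',z)$, denote by $\kb$ the unit vector in the $z$ direction, and set $S_\delta=\omega\times(0,\delta)$. The free-flow region $\Omega_f$ and the porous matrix $\Omega_m$ are disjoint Lipschitz open sets whose closures cover $\overline\Omega$. They meet along $\Gamma_i=\partial\Omega_f\cap\partial\Omega_m$, whose unit normal $\nb_i$ points into the matrix. Their remaining boundaries are $\Gamma_f$ and $\Gamma_m$. Our only geometric requirement is that the matrix covers the floor:
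\begin{equation}\label{geo}
S_{2h}\subset\Omega_m\quad\text{for some }h\in(0,\tfrac14].
\end{equation}
Thus $\Omega_f$ can be an overlying layer or a system of cavities and conduits. The velocity is $\ub=(\ub',w)$ and the temperature is $\theta$. Subscripts $f$ and $m$ indicate restrictions to the two regions.

\textbf{Governing PDE system}. In units based on the depth of the layer and the thermal diffusion time, the equations read
\begin{align}
&\gamma\big(\partial_t\ub_f+(\ub_f\cdot\nabla)\ub_f\big)=\nabla\cdot\mathbb{T}+R\theta\kb,\qquad \nabla\cdot\ub_f=0,&&\text{in }\Omega_f,\label{ns}\\
&\nu(\theta)\KK^{-1}\ub_m=-\nabla P_m+R\theta\kb,\qquad \nabla\cdot\ub_m=0,&&\text{in }\Omega_m,\label{darcy}\\
&\partial_t\theta+\ub\cdot\nabla\theta=\nabla\cdot(\lambda(\theta)\nabla\theta),&&\text{in }\Omega_f\cup\Omega_m.\label{heat}
\end{align}
Here $\mathbb{T}=2\Da\,\nu(\theta)\DD(\ub_f)-P_f\mathbb{I}$ is the stress, $\DD$ is the symmetric gradient, and $\KK$ is the relative permeability. The diffusivity $\lambda$ equals $\lambda_f$ in $\Omega_f$ and $\lambda_m$ in $\Omega_m$. In terms of the Rayleigh number $\Ra>0$, the Darcy number $\Da\in(0,1]$ and the Prandtl number $\Pra\in(0,\infty]$, we have
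$$
R=\Ra\,\Da,\qquad \gamma=\Da/\Pra .
$$
This is the system of \cite{WW21} with the classical Darcy law, which has no acceleration term, and with the physical parameters restored.

\textbf{Initial conditions}. We prescribe
\begin{equation}\label{ini}
\gamma\ub_f|_{t=0}=\gamma\ub_0,\qquad \theta|_{t=0}=\theta_0,\qquad 0\le\theta_0\le1.
\end{equation}

\textbf{Boundary conditions}. Let $D\subset\omega$ be a nonempty open set, possibly all of $\omega$. We impose
\begin{equation}\label{bc}
\ub_f=\mathbf{0}\ \text{ on }\Gamma_f,\qquad w=0\ \text{ on }\Gamma_m,\qquad \theta=\theta_b(x')\ \text{ on }D\times\{0\},
\end{equation}
and the rest of the floor is insulated. On the lid $z=1$ we consider two cases:
\begin{equation}\label{lid}
\text{(I)}\quad\partial_z\theta=0,\qquad\qquad\text{(B)}\quad\theta=0.
\end{equation}
Case (I) is known as horizontal convection. Case (B) is the B\'enard problem.

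\textbf{Interface conditions on $\Gamma_i$}. The quantities $\ub\cdot\nb_i$, $\theta$ and $\lambda(\theta)\nabla\theta\cdot\nb_i$ are continuous across $\Gamma_i$. In addition, we use the Lions and Beavers--Joseph--Saffman--Jones conditions
\begin{equation}\label{ic}
-\nb_i\cdot\mathbb{T}\nb_i+\frac\gamma2|\ub_f|^2=P_m,\qquad
-(\mathbb{T}\nb_i)_{\rm tan}=\beta(\theta)(\ub_f)_{\rm tan},
\end{equation}
where $\beta(\theta)=\alpha\nu(\theta)(\Da/\operatorname{tr}\KK)^{1/2}$ and $\alpha>0$.

Heat transport is measured by the Nusselt number $\Nu$, the long-time average of the thermal dissipation $\int_\Omega\lambda|\nabla\theta|^2$ per unit horizontal area (see \cite{RCLY20} for a discussion of this definition). When the flow is driven by two plates at temperatures $1$ and $0$, it is the mean heat flux from one to the other.

Rigorous results on $\Nu$ are mostly upper bounds. For uniform heating from below, one knows that $\Nu\le C\Ra^{1/2}$ in a fluid \cite{Ho63} and $\Nu\le CR$ in a porous layer \cite{DC98}. At infinite Prandtl number the exponent for a fluid improves to $1/3$, up to logarithms \cite{CD99,DOR06,OS11}. In that setting the conduction state rules out a growing lower bound for all solutions. F\"oldes and Park \cite{FP26} recently obtained a lower bound after adding a stochastic force.

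For horizontal convection in a fluid, Rossby \cite{Ro65} predicted $\Nu\sim\Ra^{1/5}$. Paparella and Young \cite{PY02} found a strong restriction on the mechanical dissipation, but the published bounds on the heat flux give only $\Nu\le C\Ra^{1/3}$ \cite{SKB04,WY09,RBLY20}. This leaves room for a turbulent ``ultimate'' regime with a larger exponent, see \cite{SL26}. The combination of horizontal and vertical heating is studied in \cite{RLY26}. In a porous medium, boundary layer theory for steady laminar flow predicts $\Nu\sim R^{1/3}$ \cite{CC76,DP05}. It is not clear from that theory whether the prediction survives at large $R$. Over the warm part of the floor, a layer of thickness $R^{-1/3}$ is unstably stratified and has local Rayleigh number of order $R^{2/3}$, so one expects it to break into plumes.

We prove three results. First, in case (I), \emph{every} global weak solution satisfies
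$$
cR^{1/3}\le\Nu\le CR^{1/3}
$$
for large $R$ (see Theorem \ref{thmI}). Hence neither plumes in the matrix nor turbulence in the free flow can change the laminar exponent, and there is no ultimate regime. No regularity, uniqueness or large Prandtl number assumption is made. We know of no earlier two-sided power law for all solutions of a boundary-driven convection problem that contains the Navier--Stokes equations at a fixed Prandtl number.

Second, we treat the B\'enard problem for a fluid layer over a homogeneous bed (see Theorem \ref{thmB}). An arbitrarily small fixed nonuniformity of the floor temperature gives $\Nu\ge c(R/\log R)^{1/3}$ for all solutions. At infinite Prandtl number and fixed $\Da$, we obtain $\Nu=\Ra^{1/3+o(1)}$. Both regions take part in this result: the lower bound comes from the porous floor and the upper bound from the fluid under the lid.

Third, we show that the one-third law does not depend on the empirical relations \eqref{darcy} and \eqref{ic}. It holds for all Leray--Hopf solutions of the Navier--Stokes--Boussinesq equations when the matrix is resolved into no-slip grains (see Theorem \ref{thmP}). Up to a logarithm, this covers the whole range in which the pore Reynolds and P\'eclet numbers, based on the buoyancy velocity $R$, are at most one.

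The proofs rest on two inequalities that involve only the heat equation (see Proposition \ref{propK}). They bound $\Nu$ from both sides in terms of the velocity in a thin layer $S_\delta$ and the distance of the buoyancy $\theta\kb$ from a gradient in that layer. For the upper bound, we start from a comparison function as in \cite{SKB04,WY09}. We then complete the troublesome part of the heat flux to the work done by buoyancy on a solenoidal field built from the solution itself. The momentum equation and the energy argument of \cite{PY02} control this work.

We do not obtain a lower bound for a uniformly heated floor, nor for the net flux through the lid in case (B). An acceleration term in Darcy's law is not covered either.

In Section 2, we define weak solutions and state the results. Section 3 contains the construction of solutions and their long-time balance laws. The one-third law is proved in Section 4, the B\'enard problem is treated in Section 5, and the pore-scale problem in Section 6.

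\section{Main Results}

\subsection{Preliminaries}

All volume and surface integrals are divided by $|\omega|$, so that $S_\delta$ has measure $\delta$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $(\cdot,\cdot)_f$ and $(\cdot,\cdot)_m$ for the inner products on the two regions, and $\|\cdot\|_\delta$ for the norm of $L^2(S_\delta)$. A prime on a differential operator means that it acts on $x'$. Set
\begin{align*}
\BH&=\{\vb\in\mathbf{L}^2(\Omega)\ |\ (\vb,\nabla\varphi)=0\text{ for all }\varphi\in H^1(\Omega)\},\\
\BZ&=\{\vb\in\BH\ |\ \vb_f\in\BH^1(\Omega_f),\ \vb_f=\mathbf{0}\text{ on }\Gamma_f\},
\end{align*}
with $\|\vb\|_{\BZ}^2=\|\vb\|^2+\|\nabla\vb_f\|^2_{\mathbf{L}^2(\Omega_f)}$. The vertical component of $\vb$ is denoted by $v_d$. Let $X$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $D\times\{0\}$, and also on the lid in case (B). The function $\tau_0=(1-z)\theta_b$ has the prescribed boundary values in both cases.

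For $\ub,\vb\in\BZ$ we define
\begin{align*}
a_\theta(\ub,\vb)&=2\Da\big(\nu(\theta)\DD(\ub),\DD(\vb)\big)_f+\big(\nu(\theta)\KK^{-1}\ub,\vb\big)_m
+\int_{\Gamma_i}\beta(\theta)(\ub_f)_{\rm tan}\cdot(\vb_f)_{\rm tan},\\
b(\ub,\vb)&=\big((\ub\cdot\nabla)\ub,\vb\big)_f-\big((\vb\cdot\nabla)\ub,\ub\big)_f .
\end{align*}
The last inner product equals $\frac12\int_{\Gamma_i}|\ub_f|^2\vb_f\cdot\nb_i$, so $b$ incorporates the Lions condition, and $b(\ub,\ub)=0$.

Under the assumptions below there is $c_*>0$, depending on the domain and the parameters, such that
\begin{equation}\label{coer}
a_\theta(\ub,\ub)\ge c_*\|\ub\|_{\BZ}^2\qquad\text{for all }\ub\in\BZ
\end{equation}
(cf.\ \cite[Lemma 2.1]{WW21}). Indeed, by Korn's second inequality and Rellich's theorem it suffices to check that $a_\theta(\ub,\ub)=0$ implies $\ub=\mathbf{0}$. In that case $\ub_m=\mathbf{0}$, and $\ub_f$ is locally a rigid motion whose normal and tangential traces both vanish. We use \eqref{coer} only qualitatively.

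To define long-time averages, fix a sequence $t_n\to\infty$ and a Banach limit $\mathrm{LIM}$, and put
$$
\langle f\rangle=\mathop{\mathrm{LIM}}_{n\to\infty}\frac1{t_n}\int_0^{t_n}f(t)\,dt
$$
whenever the averages are bounded. This functional is linear and positive, so it obeys the Cauchy--Schwarz inequality. Our bounds hold for every choice of $t_n$. They therefore hold for both the lower and the upper limit of the time averages.

\subsection{Main results}

We use the following assumptions.
\begin{itemize}
\item[(A1)] The functions $\nu,\lambda_f,\lambda_m$ are continuous and positive on $[0,1]$. We denote by $\bar\lambda$ the maximum of $\lambda_f$ and $\lambda_m$.
\item[(A2)] $\KK$ is a Borel field of symmetric matrices on $\overline\Omega_m$ with $\underline\kappa\,\mathbb{I}\le\KK\le\bar\kappa\,\mathbb{I}$ for some constants $0<\underline\kappa\le\bar\kappa$.
\item[(A3)] The function $\theta_b:\omega\to[0,1]$ is Lipschitz and is not constant on $D$.
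\end{itemize}
The positive constants $c$, $C$ and $R_0$ may depend on $d$, $L$, $h$, $D$, $\theta_b$, the area of $\Gamma_i$, and the upper and lower bounds of $\nu,\lambda,\KK$. They never depend on $R$, $\Pra$, $\Da$, $\alpha$ or the solution.

\begin{definition}\label{defweak}
Let $\ub_0\in\mathbf{L}^2(\Omega_f)$ and $0\le\theta_0\le1$. A pair $(\ub,\theta)$ is a global weak solution of \eqref{ns}--\eqref{ic} if the following hold.

(1) For every $T>0$,
\begin{gather*}
\ub\in L^2(0,T;\BZ),\qquad \gamma\ub_f\in L^\infty(0,T;\mathbf{L}^2(\Omega_f)),\\
\theta-\tau_0\in L^2(0,T;X)\cap H^1(0,T;X'),\qquad 0\le\theta\le1,\qquad\theta(0)=\theta_0.
\end{gather*}

(2) For all $\vb\in\BZ$ and $\varphi\in X$, in the sense of distributions in time,
\begin{gather}
\gamma\frac{d}{dt}(\ub,\vb)_f+\gamma b(\ub,\vb)+a_\theta(\ub,\vb)=R(\theta,v_d),\label{wu}\\
\frac{d}{dt}(\theta,\varphi)=(\Jb,\nabla\varphi),\qquad \Jb:=\theta\ub-\lambda(\theta)\nabla\theta,\label{wt}
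\end{gather}
and $\gamma(\ub,\vb)_f$ has the initial value $\gamma(\ub_0,\vb)_f$.

(3) For almost every $t>0$,
\begin{equation}\label{ei}
\frac\gamma2(\ub(t),\ub(t))_f+\int_0^ta_\theta(\ub,\ub)\,ds\le\frac\gamma2(\ub_0,\ub_0)_f+R\int_0^t(\theta,w)\,ds.
\end{equation}
\end{definition}

The existence theorem of \cite{WW21} concerns zero boundary temperature. We need the following variant, whose proof is standard.

\begin{theorem}[Existence of global weak solutions]\label{thmE}
Assume (A1)--(A3). In both cases (I) and (B), a global weak solution exists for all values of the parameters and all data as in Definition \ref{defweak}.
\end{theorem}

For a weak solution we define
$$
\Nu_\delta=\Big\langle\int_{S_\delta}\lambda(\theta)|\nabla\theta|^2\Big\rangle,\qquad \Nu=\Nu_1,\qquad
E=\langle a_\theta(\ub,\ub)\rangle,\qquad F=\Big\langle\int_\Omega J_d\Big\rangle .
$$
Thus $E$ is the mechanical dissipation and $F$ is the net upward heat flux. These averages are finite, as shown in Section 3.2. Our first main result is the following.

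\begin{theorem}[The one-third law]\label{thmI}
Let $d=2,3$ and $\Pra\in(0,\infty]$. Assume \eqref{geo} and (A1)--(A3), and let the lid be insulated. If $R\ge R_0$, then every global weak solution satisfies
\begin{equation}\label{law}
cR^{1/3}\le\Nu_{\delta_*}\le\Nu\le CR^{1/3},\qquad cR\le E\le CR,
\end{equation}
where $\delta_*=CR^{-1/3}$.
\end{theorem}

\begin{remark}
Suppose that $D$ consists of two separated plates, on which $\theta_b=1$ and $\theta_b=0$. Then identity \eqref{master} below, with $G(s)=s$, says that $\Nu$ is the mean heat flux entering through the hot plate. In general, \eqref{law} also shows that a fixed fraction of the thermal dissipation takes place in a boundary layer of thickness $O(R^{-1/3})$.
\end{remark}

The second result concerns heating from below and cooling from above.

\begin{theorem}[The B\'enard problem]\label{thmB}
Let $d=2,3$ and $\Pra\in(0,\infty]$. Assume \eqref{geo}, (A1)--(A3) and $\inf_D\theta_b>0$, and consider case (B). If $R\ge R_0$, then the following hold for every global weak solution.
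\begin{itemize}
\item[(i)] $\Nu\ge cR^{1/4}$.
\item[(ii)] If $\nu$ is constant and $\KK$ is a constant multiple of $\mathbb{I}$ in $S_{2h}$, then
$$
c\,(R/\log R)^{1/3}\le\Nu\le C\big(R^{1/3}+F\log R\big).
$$
\item[(iii)] If moreover $\Pra=\infty$ and $\omega\times(1-2h,1)\subset\Omega_f$, then
$$
\Nu\le C\Ra^{1/3}(\log\Ra)^{4/3}.
$$
In particular, $\Nu=\Ra^{1/3+o(1)}$ as $\Ra\to\infty$ with $\Da$ fixed, uniformly over all solutions.
\end{itemize}
\end{theorem}

\begin{remark}
If $\theta_b\equiv1$ on the whole floor, two flat layers admit a conduction state whose Nusselt number is independent of $R$. By Theorem \ref{thmB}, no family of solutions with bounded dissipation survives when $\theta_b$ is replaced by any fixed nonconstant function close to $1$. For such data $\Nu$ includes the heat exchanged between different parts of the floor, and so it may be larger than $F$.
\end{remark}

Finally, we replace the porous medium by a bed of fixed grains of size $\ve$. Given $\sigma\in(0,1)$, we assume:
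\begin{itemize}
\item[(A4)] The solid is $O=\bigcup_jO_j$, where the $O_j$ are closed sets with $B(x_j,\sigma\ve)\subset O_j\subset B(x_j,\ve)$. The balls $B_j=B(x_j,2\ve)$ are disjoint and contained in $\Omega$, and the balls $B(x_j,\ve/\sigma)$ cover $S_{2h}$.
\end{itemize}
No periodicity of the bed is required. We set $\Da=\ve^2$, so that $R=\ve^2\Ra$, and consider
\begin{equation}\label{pore}
\begin{aligned}
&\Pra^{-1}\big(\partial_t\ub+(\ub\cdot\nabla)\ub\big)=\nabla\cdot\big(2\nu(\theta)\DD(\ub)\big)-\nabla p+\Ra\,\theta\kb&&\text{in }\Omega\setminus O,\\
&\nabla\cdot\ub=0,\qquad\partial_t\theta+\ub\cdot\nabla\theta=\nabla\cdot(\lambda_f(\theta)\nabla\theta)&&\text{in }\Omega,\\
&\ub=\mathbf{0}&&\text{on }O\cup\partial\Omega,
\end{aligned}
\end{equation}
with the thermal boundary conditions of case (I). The grains conduct heat like the fluid. Leray--Hopf solutions of \eqref{pore} are given by Definition \ref{defweak} with $\Omega_f=\Omega$, $\Omega_m=\Gamma_i=\emptyset$ and
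$$
\BZ=\{\vb\in\BH\cap\BH^1_0(\Omega)\ |\ \vb=\mathbf{0}\text{ a.e. in }O\}.
$$

\begin{theorem}[The one-third law at the pore scale]\label{thmP}
Let $d=2,3$ and $\Pra\in(0,\infty]$, and assume (A1), (A3), (A4). Problem \eqref{pore} has global Leray--Hopf solutions for all data as in Definition \ref{defweak}. If
\begin{equation}\label{range}
R\ge R_0\qquad\text{and}\qquad \ve R\log R\le\min\{1,\Pra\},
\end{equation}
then every such solution satisfies \eqref{law}. The constants may depend on $\sigma$, but not on $\ve$ or on the shapes and positions of the grains.
\end{theorem}

\begin{remark}
The numbers $\ve R$ and $\ve R/\Pra$ are the P\'eclet and Reynolds numbers of a pore at the velocity $R$. Theorem \ref{thmP} concerns infinite times, and it allows $R\to\infty$ as $\ve\to0$. Besides, the fluid above the bed has the much larger Rayleigh number $R/\ve^2$. The theorem therefore does not follow from Theorem \ref{thmI} by homogenization on finite time intervals.
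\end{remark}

\section{Global Weak Solutions and Their Balance Laws}

We first record a chain rule. Let $\theta-\tau_0\in L^2(0,T;X)\cap H^1(0,T;X')$. Let $G$ be a Lipschitz function with primitive $\mathcal{G}$, and let $\tau\in H^1(\Omega)$ satisfy $G(\tau_0)-\tau\in X$. Then
\begin{equation}\label{chain}
\int_0^t\big\langle\partial_t\theta,G(\theta)-\tau\big\rangle_{X',X}\,ds=\Big[\int_\Omega\big(\mathcal{G}(\theta)-\tau\theta\big)\Big]_0^t .
\end{equation}
To see this, mollify $\theta$ in time, which preserves its boundary values. In the limit, the time derivative converges strongly in $L^2(X')$ and the other factor converges weakly in $L^2(X)$.

\subsection{Proof of Theorem \ref{thmE}}

Write $[s]=\min\{\max\{s,0\},1\}$. We replace $\theta$ by $[\theta]$ in the coefficients $\nu,\lambda,\beta$, in the buoyancy force, and in the product $\theta\ub$. Choose increasing finite dimensional subspaces $\BZ_n\subset\BZ$ and $X_n\subset X$ with dense unions. We consider the Galerkin equations for $\ub_n\in\BZ_n$ and $\theta_n\in\tau_0+X_n$, in which $\gamma(\ub,\vb)_f$ is replaced by the inner product
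$$
m_n(\ub,\vb)=\gamma(\ub,\vb)_f+n^{-1}(\ub,\vb).
$$
The initial velocity is defined by $m_n(\ub_n(0),\vb)=\gamma(\ub_0,\vb)_f$ for $\vb\in\BZ_n$, which gives $m_n(\ub_n(0),\ub_n(0))\le\gamma(\ub_0,\ub_0)_f$. The function $\theta_n(0)-\tau_0$ is the $L^2$ projection of $\theta_0-\tau_0$ on $X_n$. Peano's theorem gives a local solution, and
\begin{equation}\label{gal}
\frac12\frac{d}{dt}m_n(\ub_n,\ub_n)+a_{[\theta_n]}(\ub_n,\ub_n)=R([\theta_n],w_n)\le R\|\ub_n\|.
\end{equation}
By \eqref{coer}, $\ub_n$ is bounded in $L^2(0,T;\BZ)$ and $m_n(\ub_n,\ub_n)$ is bounded on $[0,T]$. Hence $[\theta_n]\ub_n$ is bounded in $L^2(0,T;\mathbf{L}^2)$. Testing the heat equation with $\theta_n-\tau_0$ now bounds $\theta_n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The approximate solutions are therefore global.

For fixed $\varphi\in\bigcup X_n$ and $\vb\in\bigcup\BZ_n$, the functions $(\theta_n,\varphi)$ and $m_n(\ub_n,\vb)$ are bounded in $W^{1,1}(0,T)$ for large $n$. They are thus precompact in $L^2(0,T)$. By Rellich's theorem, the $L^2(\Omega)$ norm on $X$ is bounded by an arbitrarily small multiple of the $H^1$ norm plus finitely many functionals $|(\cdot,\varphi)|$. The same holds for the $\mathbf{L}^2(\Omega_f)$ seminorm on $\BZ$ and the functionals $|(\cdot,\vb)_f|$. Along a diagonal subsequence we obtain weak limits $\ub,\theta$ such that, for every $T$,
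$$
\theta_n\to\theta\ \text{ in }L^2(0,T;L^2(\Omega)),\qquad
\gamma\ub_{n}\to\gamma\ub\ \text{ in }L^2(0,T;\mathbf{L}^2(\Omega_f)).
$$
By interpolation, the first convergence also holds in $L^2(0,T;L^2(\Gamma_i))$, and the second in $L^2(0,T;\mathbf{L}^4(\Omega_f))$. After a further extraction, the coefficients converge boundedly almost everywhere. We can then pass to the limit in the equations, and \eqref{gal} gives \eqref{ei} by lower semicontinuity.

It remains to remove the truncation. The limiting heat equation gives $\partial_t\theta\in L^2(0,T;X')$. Put $r=\theta-[\theta]$. Since $\ub\in\BH$, we have $([\theta]\ub,\nabla r)=(\ub,\nabla(\theta-1)_+)=0$. Thus \eqref{chain}, with $G(s)=s-[s]$ and $\tau=0$, shows that $\|r\|$ is nonincreasing. As $r(0)=0$, we conclude that $0\le\theta\le1$.

This proves Theorem \ref{thmE}. The same argument gives the existence statement in Theorem \ref{thmP}.\hfill$\square$

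\subsection{Long-time balance laws}

This subsection and Section 4.1 apply both to \eqref{ns}--\eqref{ic} and to \eqref{pore}. For any weak solution, \eqref{ei} and \eqref{coer} give
\begin{equation}\label{growth}
\gamma(\ub(t),\ub(t))_f+\int_0^t\|\ub\|^2_{\BZ}\,ds=O(1+t)
\end{equation}
for almost all $t$. Then \eqref{chain}, with $G(s)=s$ and $\tau=\tau_0$, gives $\int_0^t\|\nabla\theta\|^2ds=O(1+t)$. Hence $\Nu$, $E$ and $F$ are well defined.

\begin{lemma}[Balance laws]\label{lemB}
Every global weak solution has the following properties.
\begin{itemize}
\item[(a)] If $G$ is Lipschitz, $\tau\in H^1(\Omega)$ and $G(\tau_0)-\tau\in X$, then
\begin{equation}\label{master}
\big\langle(\lambda(\theta)\nabla\theta,\nabla G(\theta))\big\rangle=-\big\langle(\Jb,\nabla\tau)\big\rangle .
\end{equation}
\item[(b)] In case (I), $F=0$. In case (B), if $m=\inf_D\theta_b>0$, then $0\le F\le\Nu/m$.
\item[(c)] $E\le R(F+C)$.
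\item[(d)] Let $\chi=\chi(z)$ have bounded variation on $\mathbb{R}$ and vanish outside an interval $I$, where $\omega\times I$ is contained in $\Omega_f$ or in $\Omega_m$. Then
\begin{equation}\label{flux}
\Big|\big\langle(\chi\theta,w)\big\rangle-F\int\chi\,dz\Big|\le\bar\lambda\operatorname{Var}\chi .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{chain} is bounded in $t$, so $\langle(\Jb,\nabla G(\theta)-\nabla\tau)\rangle=0$. The field $\theta\nabla G(\theta)$ is the gradient of an $H^1$ function and is thus orthogonal to $\ub$. This proves (a).

For (b), take $G=0$ and $\tau=z$ in case (I). In case (B), take $G(s)=\min\{s,m\}$ and $\tau=m(1-z)$, which gives $mF=\langle\int_{\{\theta<m\}}\lambda|\nabla\theta|^2\rangle$.

Part (c) is the argument of Paparella and Young \cite{PY02}. By \eqref{ei},
$$
E\le R\langle(\theta,w)\rangle=RF+R\Big\langle\int_\Omega\lambda(\theta)\partial_z\theta\Big\rangle .
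$$
In $\Omega_j$, $j\in\{f,m\}$, the last integrand equals $\partial_z\Lambda_j(\theta)$, where $\Lambda_j(s)=\int_0^s\lambda_j\in[0,\bar\lambda]$. By the divergence theorem its integral is at most $\bar\lambda|\partial\Omega_j|$. For \eqref{pore} we have $\Omega_f=\Omega$, so this bound is independent of the grains.

Finally, (a) with $G=0$ and $\tau=\int_0^z\chi-z\int_0^1\chi$ gives $\langle(\chi,J_d)\rangle=F\int\chi$. Since $|(\chi,\partial_z\Lambda_j(\theta))|\le\bar\lambda\operatorname{Var}\chi$, we obtain (d).
\end{proof}

\section{The One-Third Law}

\subsection{Two inequalities in a thin layer}

For $0<\delta\le2h$, let $\BH_\delta$ be the space of fields in $\BH$ that vanish outside $S_\delta$, and let $\Pi_\delta$ be the orthogonal projection of $\mathbf{L}^2(\Omega)$ onto it. The number $\|\Pi_\delta(\theta\kb)\|$ is the distance in $\mathbf{L}^2(S_\delta)$ from $\theta\kb$ to the gradients. It measures the failure of hydrostatic balance, and
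\begin{equation}\label{dual}
|(\theta,v_d)|\le\|\Pi_\delta(\theta\kb)\|\,\|\vb\|\qquad\text{for all }\vb\in\BH_\delta .
\end{equation}
We set
$$
H_\delta=\big\langle\|\Pi_\delta(\theta\kb)\|^2\big\rangle,\qquad K_\delta=\big\langle\|\ub\|_\delta^2\big\rangle .
$$
Both quantities are nondecreasing in $\delta$.

We shall produce elements of $\BH_\delta$ as follows. Let $\mathbf{A}:\Omega\to\mathbb{R}^{d-1}$ be such that $\mathbf{A}$, $\partial_z\mathbf{A}$ and $\nabla'\cdot\mathbf{A}$ are square integrable, and suppose that $\mathbf{A}=\mathbf{0}$ for $z=0$ and for $z\ge\delta$. Integration by parts against smooth gradients shows that
\begin{equation}\label{vA}
\vb[\mathbf{A}]:=(\partial_z\mathbf{A},\,-\nabla'\cdot\mathbf{A})\in\BH_\delta .
\end{equation}
For the solution itself, define
$$
\Psi(x',z)=\int_0^z\ub'(x',s)\,ds .
$$
The identity $(\ub,\nabla\int_z^1\varphi\,ds)=0$ for smooth $\varphi$ means that $\nabla'\cdot\Psi=-w$. Also $\|\Psi\|_\delta\le\delta\|\ub\|_\delta$. Consequently, if $g$ is Lipschitz on $\overline\Omega$ and vanishes for $z\ge\delta$, then
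\begin{equation}\label{vg}
\vb[g\Psi]=g\ub+\big(\partial_zg\,\Psi,\,-\Psi\cdot\nabla'g\big)\in\BH_\delta .
\end{equation}

\begin{proposition}\label{propK}
In both cases (I) and (B), every global weak solution satisfies, for $0<\delta\le h$,
\begin{gather}
1\le C\delta\,\Nu_\delta+C\delta^{-3}H_\delta,\label{low}\\
\Nu\le C\delta^{-1}+C\delta^{-1}(H_\delta K_\delta)^{1/2}+C(\delta K_\delta)^{1/2}.\label{up}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1. The lower inequality}. By (A3), there is $\varrho\in C_c^\infty(D)$ with $\int_\omega\varrho=0$ and $\int_\omega\varrho\,\theta_b=1$. Let $-\Delta'\xi=\varrho$ on $\omega$, and fix $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. The field $\vb=\vb[\eta(z/\delta)\nabla'\xi]$ satisfies
$$
v_d=\eta(z/\delta)\varrho(x'),\qquad\|v_d\|\le C\delta^{1/2},\qquad\|\vb\|\le C\delta^{-1/2},\qquad(\theta_b,v_d)=\delta .
$$
The function $v_d$ is supported in $D\times(0,\delta)$, where the $L^2$ norm of $\theta-\theta_b$ is at most $\delta\|\partial_z\theta\|_\delta$. Using \eqref{dual}, we get
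$$
\delta=(\theta_b-\theta,v_d)+(\theta,v_d)\le C\delta^{3/2}\|\partial_z\theta\|_\delta+C\delta^{-1/2}\|\Pi_\delta(\theta\kb)\| .
$$
Dividing by $\delta$, squaring and averaging in time, we obtain \eqref{low}.

\textbf{Step 2. The upper inequality}. Put $\tau=\theta_b(x')(1-z/\delta)_+^2$ and $g=\partial_z\tau$. The function $g$ is Lipschitz and vanishes for $z\ge\delta$. Moreover,
\begin{equation}\label{gb}
|\nabla'\tau|\le C,\qquad|g|+|\nabla'g|\le C\delta^{-1},\qquad|\partial_zg|\le C\delta^{-2}.
\end{equation}
Identity \eqref{master} with $G(s)=s$ reads
\begin{equation}\label{three}
\Nu=\big\langle(\lambda(\theta)\nabla\theta,\nabla\tau)\big\rangle-\big\langle(\theta\ub',\nabla'\tau)\big\rangle-\big\langle(\theta,gw)\big\rangle .
\end{equation}
The first term on the right is at most $\frac12\Nu+C\delta^{-1}$. Since $0\le\theta\le1$, the second is at most $C(\delta K_\delta)^{1/2}$.

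A direct estimate of the third term would give $C(K_\delta/\delta)^{1/2}$, which is too large. We use instead the field $\vb=\vb[g\Psi]$. By \eqref{vg} and \eqref{gb},
$$
gw=v_d+\Psi\cdot\nabla'g,\qquad\|\vb\|\le C\delta^{-1}\|\ub\|_\delta,\qquad\|\Psi\cdot\nabla'g\|_\delta\le C\|\ub\|_\delta .
$$
Hence \eqref{dual} yields, for almost every $t$,
$$
|(\theta,gw)|\le C\delta^{-1}\|\Pi_\delta(\theta\kb)\|\,\|\ub\|_\delta+C\delta^{1/2}\|\ub\|_\delta .
$$
Averaging this estimate and inserting it in \eqref{three}, we obtain \eqref{up}.
\end{proof}

The next statement isolates what is needed from the momentum equation.

\begin{proposition}\label{propC}
Consider case (I), and suppose that a weak solution satisfies
\begin{equation}\label{hyp}
K_h\le C_0E,\qquad R^2H_h\le C_0(E+\Nu).
\end{equation}
Then \eqref{law} holds for $R\ge R_0$, with constants that also depend on $C_0$.
\end{proposition}

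\begin{proof}
By Lemma \ref{lemB}, $F=0$ and $E\le CR$. Thus, for $\delta\le h$,
$$
K_\delta\le CR,\qquad H_\delta\le CR^{-1}(1+\Nu/R).
$$
We take $\delta=hR^{-1/3}$ in \eqref{up} and find
$$
\Nu\le CR^{1/3}(1+\Nu/R)^{1/2}\le CR^{1/3}+CR^{-1/6}\Nu^{1/2}.
$$
It follows that $\Nu\le CR^{1/3}$, and therefore $H_h\le C/R$.

Let $M$ be a large constant, and let $R_0$ be so large that $MR_0^{-1/3}\le h$. For $\delta=MR^{-1/3}$, the last term in \eqref{low} is at most $CM^{-3}\le\frac12$. Hence $\Nu_\delta\ge cR^{1/3}$. For $\delta=M^{-1}R^{-1/3}$, the first term on the right of \eqref{low} is at most $C/M\le\frac12$. Hence $H_h\ge H_\delta\ge c/R$, and \eqref{hyp} gives $E+\Nu\ge cR$. Since $\Nu\le CR^{1/3}$, the lower bound on $E$ follows after enlarging $R_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmI}}

By \eqref{geo}, every $\vb\in\BH_{2h}$ belongs to $\BZ$ and vanishes in $\Omega_f$. For such fields \eqref{wu} reduces to
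\begin{equation}\label{wd}
\big(\nu(\theta)\KK^{-1}\ub,\vb\big)_m=R(\theta,v_d).
\end{equation}
As $\BH_{2h}$ is separable, there is a single null set of times outside which \eqref{wd} holds for all $\vb\in\BH_{2h}$. We may thus take $\vb=\Pi_\delta(\theta\kb)$, and we obtain $R\|\Pi_\delta(\theta\kb)\|\le C\|\ub\|_\delta$. Together with the definition of $a_\theta$, this gives
\begin{equation}\label{HK}
R^2H_\delta\le CK_\delta\le CE\qquad\text{for }0<\delta\le2h,
\end{equation}
in both cases (I) and (B). In particular \eqref{hyp} holds, and Proposition \ref{propC} proves Theorem \ref{thmI}.\hfill$\square$

\section{The B\'enard Problem}

In this section we prove Theorem \ref{thmB}. Now $F$ need not vanish, and Lemma \ref{lemB} gives only
\begin{equation}\label{EB}
0\le F\le C\Nu,\qquad E\le CR(1+F).
\end{equation}
Inserting \eqref{HK} and \eqref{EB} in \eqref{low}, with $\delta=hR^{-1/4}$, we get $1\le CR^{-1/4}(1+\Nu)$. This proves part (i). For the remaining parts we have to show that the energy released in the bulk cannot concentrate near the floor or the lid. We fix a smooth nonincreasing function $\eta$ on $[0,\infty)$ that equals $1$ on $[0,h]$ and is supported in $[0,2h)$.

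\subsection{The porous layer above the floor}

\begin{lemma}\label{lemF}
Under the assumptions of Theorem \ref{thmB}(ii), for $0<\delta\le h$,
\begin{equation}\label{Kd}
K_\delta\le CR\big(1+F\delta\log(1/\delta)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nu\KK^{-1}=\mu\mathbb{I}$ in $S_{2h}$ for a constant $\mu>0$. Let $\chi(z)=\eta(z)/(z+\delta)$ for $z>0$, and take $\vb=\vb[\chi\Psi]$ in \eqref{wd}. This gives
\begin{equation}\label{loc}
\mu\int_{S_{2h}}\big(\chi|\ub|^2+\partial_z\chi\,\Psi\cdot\ub'\big)=R(\chi\theta,w).
\end{equation}
The part of the integral over $h<z<2h$ is bounded in absolute value by $C\|\ub\|_{2h}^2$. In $S_h$ we put $\Phi=\Psi/(z+\delta)$, so that $\ub'=\Phi+(z+\delta)\partial_z\Phi$. There
$$
\chi|\ub'|^2+\partial_z\chi\,\Psi\cdot\ub'=\ub'\cdot\partial_z\Phi=(z+\delta)|\partial_z\Phi|^2+\frac12\partial_z|\Phi|^2 .
$$
Since $\Phi$ vanishes at $z=0$, the last term has a nonnegative integral over $S_h$. For the same reason $\|\Phi\|_\delta\le\delta\|\partial_z\Phi\|_\delta$, and so $\|\ub'\|_\delta\le3\delta\|\partial_z\Phi\|_\delta$. We deduce from \eqref{loc} that
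$$
\frac{\|\ub\|_\delta^2}{9\delta}\le\int_{S_h}\Big((z+\delta)|\partial_z\Phi|^2+\frac{w^2}{z+\delta}\Big)\le\frac R\mu(\chi\theta,w)+C\|\ub\|_{2h}^2 .
$$
By \eqref{flux}, $\langle(\chi\theta,w)\rangle\le F\log(1/\delta)+2\bar\lambda/\delta$. By \eqref{HK} and \eqref{EB}, $K_{2h}\le CR(1+F)$. These estimates give \eqref{Kd}, because $\log(1/\delta)\ge1$.
\end{proof}

\subsection{The fluid layer below the lid}

The following lemma is a local version of the argument of Doering, Otto and Reznikoff \cite{DOR06}, combined with the maximum principle as in \cite{CD99,OS11}. The weighted inequality \eqref{dor} is theirs. We include its short proof.

\begin{lemma}\label{lemL}
Under the assumptions of Theorem \ref{thmB}(iii), $F\le C(\Ra\log\Ra)^{1/3}$.
\end{lemma}

\begin{proof}
Put $y=1-z$ and $\Sigma=\{0<y<2h\}$. In this proof, primes on scalar functions of $y$ denote derivatives. For almost every $t$, the velocity solves the Stokes equations in $\Sigma$. Eliminating the pressure, we get $\nu\Delta^2w=-\Ra\,\Delta'\theta$. The horizontal mean of $w$ is zero. For a wave vector $k\ne0$, the horizontal Fourier coefficients satisfy
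$$
\nu\mathcal{L}\hat w=\Ra|k|^2\hat\theta,\qquad\mathcal{L}=(\partial_y^2-|k|^2)^2,\qquad\hat w(0)=\hat w'(0)=0,
$$
where the last condition follows from incompressibility and the no-slip condition. Since $\hat\theta$ is continuous, $\hat w\in C^4[0,2h]$.

Write $W=\eta(y)\hat w=y^2\zeta$, with $\zeta\in C^2[0,2h]$. Integration by parts gives
\begin{align*}
\operatorname{Re}\int\frac{\overline W W''''}{y}\,dy&=|\zeta(0)|^2+\int y^3|\zeta''|^2dy,\\
-\operatorname{Re}\int\frac{\overline W W''}{y}\,dy&=2\int y|\zeta|^2dy-\operatorname{Re}\int y^3\overline\zeta\zeta''dy .
\end{align*}
Therefore
\begin{equation}\label{dor}
\begin{aligned}
\operatorname{Re}\int\frac{\overline W\mathcal{L}W}{y}\,dy
&=|\zeta(0)|^2+\int y^3\big|\zeta''-|k|^2\zeta\big|^2dy+4|k|^2\int y|\zeta|^2dy\\
&\ge4|k|^2\int\frac{|W|^2}{y^3}\,dy .
\end{aligned}
\end{equation}
The commutator
$$
\mathcal{L}W-\eta\mathcal{L}\hat w=4\eta'\hat w'''+6\eta''\hat w''+4\eta'''\hat w'+\eta''''\hat w-2|k|^2(2\eta'\hat w'+\eta''\hat w)
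$$
is supported in $h\le y<2h$. We multiply it by $\overline W/y$, integrate, and integrate by parts once in the term containing $\hat w'''$. Incompressibility gives $|\hat w''|\le|k|\,|\partial_y\hat\ub|$, and $|k|\ge2\pi/L$. The resulting integral is thus bounded by $C|k|^2\|\hat\ub\|^2_{H^1(0,2h)}$. We divide \eqref{dor} by $|k|^2$ and sum over $k$ to obtain
\begin{equation}\label{sum}
4\int_{\{y<h\}}\frac{w^2}{y^3}\le\frac{\Ra}{\nu}\int_\Sigma\frac{\eta^2\theta w}{y}+C\|\ub\|^2_{\BH^1(\Sigma)} .
\end{equation}
By Hardy's inequality and \eqref{growth}, the right-hand side has bounded time averages. Hence $Q=\langle\int_{\{y<h\}}w^2/y^3\rangle$ is finite.

Korn's inequality in $\Sigma$ and \eqref{EB} give $\langle\|\ub\|^2_{\BH^1(\Sigma)}\rangle\le CE/\Da\le C\Ra(1+F)$. Let $\delta\le h$, and split the integral on the right of \eqref{sum} at $y=\delta$. The average of the part $y<\delta$ is at most $\delta Q^{1/2}$, by the Cauchy--Schwarz inequality. The average of the other part is at most $F\log(1/\delta)+2\bar\lambda/\delta$, by \eqref{flux}. Young's inequality now yields
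$$
Q\le C\big(\Ra^2\delta^2+\Ra\,\delta^{-1}+\Ra\,F\log(1/\delta)\big).
$$
On the other hand, \eqref{flux} with $\chi=\delta^{-1}\mathbf{1}_{\{0<y<\delta\}}$ gives $F\le2\bar\lambda/\delta+\delta Q^{1/2}$. We choose $\delta=h(\Ra\log\Ra)^{-1/3}$, so that $\Ra\log(1/\delta)\le C\delta^{-3}$. Then $F\le C\delta^{-1}+C(F/\delta)^{1/2}$, which implies $F\le C/\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Part (i) was proved above. Under the assumptions of (ii), we combine \eqref{low}, \eqref{HK}, \eqref{EB} and \eqref{Kd} to get
$$
1\le C\delta\,\Nu+\frac{C}{R\delta^3}\big(1+\delta\,\Nu\log(1/\delta)\big).
$$
Take $\delta=(R^{-1}\log R)^{1/3}$. Then $\log(1/\delta)\le\log R=R\delta^3$, and so $1\le C\delta\,\Nu+C/\log R$. For large $R$ this is the lower bound in (ii).

Next take $\delta=hR^{-1/3}$, and let $B=1+F\delta\log(1/\delta)\ge1$. By \eqref{up}, \eqref{HK} and \eqref{Kd},
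$$
\Nu\le C\delta^{-1}B+C(\delta RB)^{1/2}\le C\delta^{-1}B\le C\big(R^{1/3}+F\log R\big).
$$
This proves (ii). Since $R\le\Ra$, part (iii) follows from (ii) and Lemma \ref{lemL}.\hfill$\square$

\section{The Pore-Scale Problem}

In this section we prove Theorem \ref{thmP} by verifying \eqref{hyp}. Recall that $\gamma=\ve^2/\Pra$ and $a_\theta(\ub,\vb)=2\ve^2(\nu(\theta)\DD(\ub),\DD(\vb))$. Vector fields are extended by zero to $\omega\times\mathbb{R}$, and $\|\cdot\|_{H^{-1}}$ is the norm dual to that of $H^1(\omega\times\mathbb{R})$. We set
$$
\ell=1/R .
$$
By \eqref{range}, $\ve\le\ell$. We take $R_0$ so large that $\log R\ge2$ and $20\ell<\sigma\min\{h,L\}$.

The balls $B(x_j,\ve/\sigma)$ cover $S_{2h}$ with bounded overlap, and $\ub$ vanishes on a fixed fraction of each of them. Poincar\'e's inequality gives $\|\ub\|_{2h}\le C\ve\|\nabla\ub\|$. Since $\|\nabla\ub\|^2=2\|\DD(\ub)\|^2$, we have
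\begin{equation}\label{KP}
K_{2h}\le CE .
\end{equation}
This gives the first inequality in \eqref{hyp}. For the second, we would like to test the momentum equation with $\Pi_h(\theta\kb)$. This field has to be smoothed and made to vanish on the grains.

\subsection{Construction of test fields}

The following operator is a smoothed version of Tartar's restriction operator \cite{Ta80}.

\begin{lemma}\label{lemR}
There is a linear map $\mathcal{R}:\BH_h\to\BZ\cap\mathbf{C}_c^\infty(S_{2h})$ such that, for $\vb\in\BH_h$, $p\ge2$ and $\varphi\in H^1(\Omega)$,
\begin{gather}
\|\mathcal{R}\vb\|+\ve\|\nabla\mathcal{R}\vb\|\le C\min\big\{\|\vb\|,\ \ell^{-1}\|\vb\|_{H^{-1}}\big\},\label{R1}\\
\ve\|\nabla\mathcal{R}\vb\|_{L^\infty}\le C\ell^{-d/p}\|\vb\|_{L^p},\label{R2}\\
|(\varphi\kb,\mathcal{R}\vb-\vb)|\le C\ell\,\|\nabla\varphi\|\,\|\vb\| .\label{R3}
\end{gather}
The constant is independent of $p$.
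\end{lemma}

\begin{proof}
Let $\rho\ge0$ be a smooth function of integral one supported in $B(2\kb,1)$. Put $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ and $\mathbf{V}=\rho_\ell*\vb$. Then $\mathbf{V}$ is smooth, solenoidal and supported in $\{\ell\le z\le h+3\ell\}$. For $x=x_j+y\in B_j$, define the skew-symmetric matrix
$$
M_j(x)=\int_0^1s^{d-2}\big[\mathbf{V}(x_j+sy)\otimes y-y\otimes\mathbf{V}(x_j+sy)\big]\,ds .
$$
Its divergence, taken along rows, is $\int_0^1\partial_s[s^{d-1}\mathbf{V}(x_j+sy)]\,ds=\mathbf{V}(x)$. Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, let $\chi_j=\chi((\cdot-x_j)/\ve)$, and set
$$
\mathbf{W}_j=\nabla\cdot(\chi_jM_j)=\chi_j\mathbf{V}+M_j\nabla\chi_j,\qquad\mathcal{R}\vb=\mathbf{V}-\sum_j\mathbf{W}_j .
$$
Each $\mathbf{W}_j$ is solenoidal, is supported in $B_j$, has mean zero, and equals $\mathbf{V}$ on $O_j$. It vanishes unless $B_j$ meets the support of $\mathbf{V}$. Hence $\mathcal{R}\vb\in\BZ\cap\mathbf{C}_c^\infty(S_{2h})$.

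Let $\mathcal{M}f(x)=\ell^{-d}\int_{B(x,7\ell)}|f|$. Since $\ve\le\ell$, for $x\in B_j$ we have
$$
|\mathbf{W}_j(x)|+\ve|\nabla\mathbf{W}_j(x)|\le C\sup_{B_j}\big(|\mathbf{V}|+\ve|\nabla\mathbf{V}|\big)\le C\mathcal{M}\vb(x).
$$
Thus $|\mathcal{R}\vb|+\ve|\nabla\mathcal{R}\vb|\le C\mathcal{M}\vb$ everywhere. Young's and H\"older's inequalities give the first bound in \eqref{R1} and the bound \eqref{R2}. Next write $\vb=f_0+\nabla\cdot f_1$ on $\omega\times\mathbb{R}$, with $\|f_0\|_{L^2}+\|f_1\|_{L^2}\le C\|\vb\|_{H^{-1}}$. Moving the derivative onto $\rho_\ell$, we obtain the same pointwise estimates with $\ell^{-1}\mathcal{M}(|f_0|+|f_1|)$ in place of $\mathcal{M}\vb$. This gives the second bound in \eqref{R1}.

Finally, for $x\in S_h$ and $y\in\operatorname{supp}\rho_\ell$, the segment from $x$ to $x+y$ lies in $\Omega$ and has length at most $3\ell$. Hence $|(\varphi\kb,\mathbf{V}-\vb)|\le3\ell\|\nabla\varphi\|\|\vb\|$. As $\mathbf{W}_j$ has mean zero, Poincar\'e's inequality on the disjoint balls $B_j$ gives
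$$
\sum_j|(\varphi\kb,\mathbf{W}_j)|\le C\ve\sum_j\|\nabla\varphi\|_{L^2(B_j)}\|\mathcal{M}\vb\|_{L^2(B_j)}\le C\ve\|\nabla\varphi\|\,\|\vb\| .
$$
This proves \eqref{R3}.
\end{proof}

We shall also use two standard properties of the Helmholtz projection in a periodic slab. First,
\begin{equation}\label{Lp}
\|\Pi_h\mathbf{f}\|_{L^p}\le Cp\,\|\mathbf{f}\|_{L^p}\qquad\text{for }2\le p<\infty .
\end{equation}
Indeed, after even reflection of the horizontal components and odd reflection of the vertical one, $\Pi_h$ becomes the Leray projection on the torus $\omega\times(\mathbb{R}/2h\mathbb{Z})$. Then \eqref{Lp} is the Calder\'on--Zygmund estimate with its usual dependence on $p$ (see \cite[Chapter II]{St70}). Second, the $H^2$ estimate for the Neumann problem in $S_h$ shows that $\Pi_h$ is bounded on $\BH^1(S_h)$. The vertical component of $\Pi_h\mathbf{f}$ vanishes at $z=0$ and $z=h$, so that
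\begin{equation}\label{H1}
(\Pi_h\mathbf{f})_d\in X,\qquad\|\nabla(\Pi_h\mathbf{f})_d\|\le C\|\mathbf{f}\|_{\BH^1(S_h)} .
\end{equation}

\subsection{Proof of Theorem \ref{thmP}}

Let $(\ub,\theta)$ be a Leray--Hopf solution, and set
$$
\mathbf{U}(t)=\Pi_h(\theta(t)\kb),\qquad\vb(t)=\mathcal{R}\mathbf{U}(t).
$$
The test field $\vb$ depends only on the temperature. This allows us to bound it pointwise and to control its time derivative.

\textbf{Step 1. Estimates for the test field}. We apply \eqref{R2} and \eqref{Lp} with $p=\log R$, for which $\ell^{-d/p}=e^d$. Since $0\le\theta\le1$,
\begin{equation}\label{vinf}
\|\nabla\vb\|_{L^\infty}\le C\ve^{-1}\log R .
\end{equation}
For $\mathbf{f}\in\BH^1(\omega\times\mathbb{R})$ we have $(\mathbf{U},\mathbf{f})=(\theta,(\Pi_h\mathbf{f})_d)$. By \eqref{wt} and \eqref{H1},
$$
\|\mathbf{U}(t)-\mathbf{U}(s)\|_{H^{-1}}\le C\int_s^t\|\Jb\|_h\,dt'\qquad\text{for }s<t .
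$$
It follows from \eqref{R1} that $\vb\in H^1(0,T;\BZ)$ for every $T$, and that
\begin{equation}\label{vt}
\|\partial_t\vb\|\le CR\big(\|\ub\|_h+\|\nabla\theta\|\big).
\end{equation}

\textbf{Step 2. The averaged momentum balance}. By \eqref{wu}, $\gamma\ub\in W^{1,1}(0,T;\BZ')$. The product rule and the identity $b(\ub,\vb)=-(\ub\otimes\ub,\nabla\vb)$ give
$$
R(\theta,v_d)=\gamma\frac{d}{dt}(\ub,\vb)+a_\theta(\ub,\vb)-\gamma(\ub\otimes\ub,\nabla\vb)-\gamma(\ub,\partial_t\vb).
$$
As $\|\vb\|\le C$, estimate \eqref{growth} shows that $\gamma(\ub,\vb)=O(1+t^{1/2})$. The first term on the right therefore has zero average.

We have $(\theta,U_d)=\|\mathbf{U}\|^2$ and $R\ell=1$, so \eqref{R3} yields
$$
R\langle(\theta,v_d)\rangle\ge RH_h-C(\Nu\,H_h)^{1/2}.
$$
By \eqref{R1}, $\langle a_\theta(\ub,\vb)\rangle\le C(EH_h)^{1/2}$. The field $\vb$ is supported in $S_{2h}$. Hence, by \eqref{KP}, \eqref{vinf} and \eqref{vt}, the averages of the two inertial terms are bounded by
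$$
C\frac{\ve\log R}{\Pra}\,E+C\frac{\ve^2R}{\Pra}\,(E+\Nu)\le\frac CR\,(E+\Nu),
$$
where we used \eqref{range}. Collecting these estimates, we arrive at
$$
RH_h\le C\big((E+\Nu)H_h\big)^{1/2}+\frac CR(E+\Nu).
$$
Young's inequality gives $R^2H_h\le C(E+\Nu)$. Together with \eqref{KP}, this is \eqref{hyp}, and Proposition \ref{propC} proves Theorem \ref{thmP}.\hfill$\square$

\end{document}
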